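\documentclass[eqsecnum,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\uon}{u^{\rm on}}
\newcommand{\uin}{u^{\rm in}}
\begin{document}
\title{An Exact Count of the Single-Humped Stationary Localized States of the IN-DNLS (Salerno) Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The IN-DNLS equation joins the integrable Ablowitz-Ladik (AL) lattice to the cubic discrete nonlinear Schr\"odinger (DNLS) lattice through a nonintegrability parameter $\nu$. Its stationary localized states (SLS) are studied here without a trial function and without a small parameter. It is proved that, for every $\nu>0$ and every frequency below the band, there are exactly two single-humped unstaggered SLS up to translation. One is on-site peaked and the other is inter-site peaked. Both are nondegenerate, with Morse indices one and two respectively. It follows that, at every norm, the ground states are on-site peaked and orbitally stable, so that the Peierls-Nabarro barrier never vanishes. The inter-site state is linearly unstable at every frequency. These results include the cubic DNLS equation. The proof counts complex solutions of the stationary equation, which are selected by the sign changes of their real and imaginary parts. For staggered states with $1/2<\nu<1/\sqrt2$, the energy ordering obtained from the variational approximation is shown to be reversed at large amplitude.
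\end{abstract}
\maketitle

\section{Introduction}

A nonlinear lattice can hold energy on a few sites without any impurity~\cite{FW}. Unlike a soliton of a continuous medium, such a state cannot in general be placed anywhere. The accepted picture is that it sits either on a site or midway between two sites, and that the energy difference between these positions, the Peierls-Nabarro (PN) barrier, pins it~\cite{KC}. The AL lattice~\cite{AL} is an exception, since its solitons have an arbitrary center. The IN-DNLS or Salerno equation~\cite{Sal,CBG} adds an on-site cubic term of strength $\nu$ to the AL lattice, and is therefore a natural model of pinning.

Kundu~\cite{Kun} studied the SLS of this equation by a discrete variational method with a sech trial function. Within that family he found the center at $x_0=0$ or $1/2$. For $\nu>0$ the on-site state had the lower energy among unstaggered states, and the inter-site or Page (P) like mode had a lower energy than the on-site or Sievers-Takeno (ST) like mode among staggered states. He left open the exact problem, whether the lowest state had been found, and whether further states exist.

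Rigorous information on the number and the stability of these states comes from three limits. Near the anticontinuum limit it follows from the implicit function theorem~\cite{MA,PKF}. Near the AL limit it follows from Melnikov and Evans function methods~\cite{DR,KK}. Near the continuum limit both DNLS states have been constructed and the barrier has an exponentially small upper bound~\cite{BP,JW}. In that limit nondegeneracy is a problem of exponentially small splitting of separatrices. It has been treated for the perturbed McMillan map~\cite{MSS}, and recently for generalized standard maps, where a constant is shown to be nonzero by computer~\cite{BGM}. The corresponding small eigenvalues have been studied by exponential asymptotics and by multiprecision numerics~\cite{LKC,KAS}.

Away from these limits, the results known to us concern existence and variational characterization. On-site and inter-site states of DNLS type equations have been constructed~\cite{QX,Her}, and so have minimizers of the energy at fixed norm~\cite{Wei}. Jenkinson and Weinstein~\cite{JW} point out that the minimization does not tell where the minimizer is centered. Stefanov, Ross and Kevrekidis~\cite{SRK} identify it with the on-site state numerically, and take nondegeneracy as a hypothesis in their stability criterion.

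We prove here uniqueness, symmetry and nondegeneracy in the whole range $\nu>0$, at all frequencies. The difficulty is that the quantity which distinguishes the two positions vanishes in the AL limit and is beyond all orders in the continuum limit. We do not estimate it. We show instead that a degenerate state would split, at nearby parameters, into at least two real or complex solutions of a definite nodal type. Solutions of this type can be neither created nor lost, and in the anticontinuum limit there are only two of them. The invariance of nodal type along a branch is classical~\cite{Rab}. Uniqueness by continuation to a solvable limit was used by Frank and Lenzmann~\cite{FL}, and the comparison of a real count with a complex count by Eremenko and Gabrielov~\cite{EG}, in other problems.

Section II sets up the equations and the class of complex solutions. Section III gives the count. Section IV treats ground states, stability and staggered states, and Section V summarizes. Three Appendices contain the supporting estimates.

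\section{Formalism}
\subsection{The IN-DNLS equation and its nonlinear eigenvalue problem}

We write the equation as
\begin{equation}\label{dyn}
i\dot\phi_n+(1+\mu|\phi_n|^2)(\phi_{n+1}+\phi_{n-1})+2\nu|\phi_n|^2\phi_n=0,\qquad n\in\mathbb Z,
\end{equation}
with $\mu\ge0$. The equation of Ref.~\cite{Kun} has $\mu=1$, and the cubic DNLS equation has $\mu=0$. The norm and the energy,
\begin{equation}
\cN=\sum_n\int_0^{|\phi_n|^2}\frac{dt}{1+\mu t},\qquad
\cH=-2\,{\rm Re}\sum_n\bar\phi_n\phi_{n+1}-2\nu\sum_n\int_0^{|\phi_n|^2}\frac{t\,dt}{1+\mu t},
\end{equation}
are conserved. Since $\cN$ bounds the $\ell^2$ norm, the flow is global in $\ell^2$.

Put $\phi_n=\lambda^nu_ne^{-i\omega t}$ with $u_n$ real, where $\lambda=1$ for unstaggered and $\lambda=-1$ for staggered states. With $\Omega=-\lambda\omega$ and $g=2\nu\lambda$ we get
\begin{equation}\label{st}
(1+\mu u_n^2)(u_{n+1}+u_{n-1})+gu_n^3=\Omega u_n .
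\end{equation}
Equivalently $u_{n+1}+u_{n-1}=f(u_n)$, where
\begin{equation}
f(u)=uh(u),\qquad h(u)=\frac{\Omega-gu^2}{1+\mu u^2}=\Omega-\frac{\kappa u^2}{1+\mu u^2},\qquad \kappa=g+\mu\Omega .
\end{equation}
A solution means a nonzero solution in $\ell^2$ unless we say otherwise. Until Sec.~IV\,C we assume $g>0$. A positive solution then needs $\Omega>2$, for otherwise $h<2$ and $u$ would be positive and strictly concave on $\mathbb Z$. So the parameters range over the connected set
\[
\Pi=\{p=(\Omega,g,\mu):\ \Omega>2,\ g>0,\ \mu\ge0\}.
\]
A positive solution is called \emph{single-humped} if $d_n=u_{n+1}-u_n$ changes sign exactly once. Zeros are ignored in counting sign changes. No symmetry is assumed.

\subsection{Jacobi operators and sign changes}

For a bounded sequence $V$ let $(J[V]\psi)_n=V_n\psi_n-\psi_{n+1}-\psi_{n-1}$. Suppose that $V$ is real and tends to a limit greater than $2$ as $|n|\to\infty$. The essential spectrum is then positive, the eigenvalues are simple, and the number $\ind J[V]$ of negative eigenvalues is finite. We need three facts.

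(J1) A nonzero real $\psi\in\ker J[V]$ changes sign exactly $\ind J[V]$ times. This is the Sturm oscillation theorem~\cite{Tes}. If $\psi_n=0$, then $\psi_{n+1}=-\psi_{n-1}\ne0$.

(J2) If $V^k\to V$ uniformly and every $J[V^k]$ has a nontrivial kernel, then so has $J[V]$, and $\ind J[V^k]=\ind J[V]$ for large $k$. Indeed the operators converge in norm, so $0$ is a simple isolated eigenvalue of the limit. Hence $J[V^k]$ has exactly one eigenvalue near $0$, which is $0$ itself, and has as many eigenvalues below it as $J[V]$.

(J3) Let $\psi$ be real, $\psi_m>0$, $\psi_n\to0$ as $n\to\infty$, and $\psi_{n+1}+\psi_{n-1}=V_n\psi_n$ with $V_n>2$ for $n>m$. Then $\psi$ is positive and strictly decreasing for $n\ge m$. Indeed it has no negative minimum, a zero would propagate back to $m$, and so $\psi$ is strictly convex there.

\subsection{The complex extension of the eigenvalue problem}

We now allow complex $u_n$ in Eq.~(\ref{st}). The square $u_n^2$ is not replaced by $|u_n|^2$, so the equation is holomorphic. Its nonreal solutions serve only for counting. The equation itself excludes $1+\mu u_n^2=0$, because $\kappa>0$. The linearization at a solution is $L=J[f'(u)]$. We call $u$ \emph{nondegenerate} if $\ker L=\{0\}$, and for real $u$ we call $\ind L$ its Morse index.

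The divided difference of $f$, with $f[x,x]=f'(x)$, is
\begin{equation}\label{dd}
f[x,y]=\frac{f(x)-f(y)}{x-y}=\frac{\Omega(1-\mu xy)-g(x^2+xy+y^2+\mu x^2y^2)}{(1+\mu x^2)(1+\mu y^2)} .
\end{equation}
The functions $A(z)=f[z,-\bar z]$ and $C(z)=f[z,\bar z]$ are real, and
\begin{equation}\label{AC}
A(z)-C(z)=\frac{2\kappa|z|^2}{|1+\mu z^2|^2}.
\end{equation}
For real $z$ they are $h(z)$ and $f'(z)$. If $u=a+ib$ is a solution, then so are $-\bar u$, $\bar u$ and the translate of $u$. Subtracting their equations from that of $u$ gives
\begin{equation}\label{three}
J[A(u)]\,a=0,\qquad J[C(u)]\,b=0,\qquad J\big[f[u_n,u_{n+1}]\big]\,d=0 .
\end{equation}
In particular, by (J1), a single-humped solution is strictly monotone on both sides of its maximum, which is attained at one site or at two adjacent sites.

We define $\cP(p)$ as the set of solutions $u=a+ib$ such that $a_n>0$ for all $n$ and
\begin{equation}
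\text{either $u$ is real and single-humped, or $b$ changes sign exactly once.}
\end{equation}
The following three statements control this set. They are proved in Appendices A and B.

(R1) A positive solution has $\ind L\ge1$. If it is not single-humped, then $\ind L\ge2$.

(R2) For a single-humped solution, $L$ has at most two nonpositive eigenvalues.

(R3) If $u=ib$ is a purely imaginary solution and $b$ changes sign exactly once, then $\ind J[A(u)]\ge1$.

\section{The states at fixed frequency: results and discussion}

\noindent\textbf{Theorem 1.} \emph{For every $p\in\Pi$, Eq.~(\ref{st}) has exactly two single-humped solutions up to translation. They can be centered so that $\uon_{-n}=\uon_n$ and $\uin_{1-n}=\uin_n$. Both are nondegenerate and depend analytically on $p$. Their Morse indices are one and two respectively.}
\medskip

The proof occupies this section. Throughout, $p_k\to p$ in $\Pi$.

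\subsection{The class is open}

\noindent\textbf{Lemma 1.} \emph{If solutions $u^k$ at $p_k$ converge in $\ell^2$ to $u\in\cP(p)$, then $u^k\in\cP(p_k)$ for large $k$.}
\medskip

Write $u^k=a^k+ib^k$ and apply (J1) and (J2) to Eq.~(\ref{three}). For large $k$ the sequence $a^k$ has no sign change, and so it is positive. If $u$ is not real, $b^k$ changes sign once, as $b$ does. If $u$ and $u^k$ are both real, $d^k$ changes sign once, as $d$ does.

There remains the case where $u$ is real and infinitely many $u^k$ are not. Along these $k$ the operators $J[C(u^k)]$ have nontrivial kernels and converge to $L$. So $0$ is an eigenvalue of $L$, and (R1) and (R2) give $\ind L=1$. By (J2), $b^k$ changes sign exactly once for large $k$. This proves the lemma.

\subsection{The class is compact up to translation}

\noindent\textbf{Lemma 2.} \emph{Let $u^k\in\cP(p_k)$, translated so that $|u^k_n|$ is largest at $n=0$. Then a subsequence converges in $\ell^2$ to an element of $\cP(p)$.}
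\medskip

We first bound $M_k=|u^k_0|$. Equation~(\ref{st}) at $n=0$ gives $(g_k-2\mu_k)M_k^2\le\Omega_k+2$, which suffices if $\mu=0$. If $\mu>0$, we use $A(u^k_0)=(a^k_1+a^k_{-1})/a^k_0>0$. By Eq.~(\ref{dd}) this gives
\[
g_k\mu_kM_k^4<\Omega_k+(\mu_k\Omega_k+3g_k)M_k^2 .
\]
In both cases $M_k\le M$ for some $M$.

Next, let $w=a+ib$ be any nonzero bounded solution at $p$, not necessarily in $\ell^2$. We claim that
\begin{equation}\label{neg}
\langle J[C(w)]\psi,\psi\rangle<0\quad\text{for some finitely supported real }\psi .
\end{equation}
If $a\not\equiv0$, take $\psi=\chi a$ with $\chi_n=\max(1-|n|/R,0)$. By Eqs.~(\ref{AC}) and (\ref{three}),
\[
\langle J[C(w)]\psi,\psi\rangle=\sum_na_na_{n+1}(\chi_{n+1}-\chi_n)^2-\sum_n\frac{2\kappa|w_n|^2}{|1+\mu w_n^2|^2}\chi_n^2a_n^2 .
\]
The first sum is $O(1/R)$, so this is negative for large $R$. If $a\equiv0$, then $C(w_n)=(\Omega+gb_n^2)/(1-\mu b_n^2)$ is either negative or at least $\Omega$. It cannot be at least $\Omega$ everywhere, since that would give $\Omega\sup|b|\le2\sup|b|$. A unit vector at a site where it is negative proves Eq.~(\ref{neg}).

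Choose $\delta>0$ and $\Omega_1>2$ so that $|h(z)|\ge\Omega_1$ for $|z|\le\delta$ at all $p_k$ with $k$ large. The set $S_k=\{n:|u_n^k|>\delta\}$ contains $0$, since $|h(u_0^k)|\le2$. Suppose that its diameter tends to infinity along a subsequence. We may assume that the $u^k$ are all nonreal or all real. In the first case choose two sites of $S_k$ whose distance diverges. In the second case $S_k$ is an interval, and we choose three sites with diverging mutual distances.

Viewed from each chosen site, a subsequence of $u^k$ converges pointwise to a nonzero bounded solution. The test sequences of Eq.~(\ref{neg}), translated back, have widely separated supports. Hence $\ind J[C(u^k)]\ge2$ in the first case, which contradicts (J1), and $\ind J[C(u^k)]\ge3$ in the second, which contradicts (R2).

So $S_k\subset[-R,R]$ for a fixed $R$. Outside this interval $\Omega_1|u^k_n|\le|u^k_{n+1}|+|u^k_{n-1}|$. The maximum principle gives $|u^k_n|\le Mq^{|n|-R}$, where $q<1$ and $q+q^{-1}=\Omega_1$. A subsequence therefore converges in $\ell^2$ to a solution $u=a+ib$, with $|u_0|\ge\delta$, $a\ge0$ and $J[A(u)]\ge0$. By (J1), either $a>0$ or $a\equiv0$.

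If the $u^k$ are real, then $u$ is positive, and it is single-humped by (J2). If they are nonreal, then $\ind J[C(u)]=1$ by (J2). When $b\equiv0$, this makes $u$ single-humped, by (R1). When $b\not\equiv0$, it shows that $b$ changes sign once, and then (R3) excludes $a\equiv0$. In all cases $u\in\cP(p)$, and the lemma is proved.

\subsection{A degenerate solution must split}

\noindent\textbf{Lemma 3.} \emph{Every $u\in\cP(p)$ is a limit of elements $u^k\in\cP(p_k)$. If $u$ is degenerate and all elements of the sets $\cP(p_k)$ are nondegenerate, then there are two such sequences, with $u^k\ne\tilde u^k$ for large $k$.}
\medskip

The map $G(v,p')_n=f(v_n)-v_{n+1}-v_{n-1}$, with $f$ taken at $p'$, is holomorphic near $(u,p)$. Its derivative $L$ in $v$ is a compact perturbation of the invertible operator $J[\Omega]$, and so is Fredholm of index zero. Its kernel has dimension at most one, because the Wronskian of two kernel elements is constant and tends to zero. If $u$ is nondegenerate, the implicit function theorem and Lemma~1 give the claim.

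Otherwise we apply the Lyapunov-Schmidt reduction. It gives holomorphic functions $U$ and $\Phi$ with $U(0,p)=u$ and
\begin{equation}\label{LS}
G(U(\zeta,p'),p')=\Phi(\zeta,p')\,e .
\end{equation}
Here $\zeta\in\mathbb C$ is the coordinate of $U-u$ along $\ker L$, and $e$ spans a complement of the range. The solutions near $u$ correspond one to one to the zeros of $\Phi(\cdot,p')$. We have $\Phi=\partial_\zeta\Phi=0$ at $(0,p)$. Differentiation of Eq.~(\ref{LS}) shows that any multiple zero gives a degenerate solution.

We must exclude $\Phi(\cdot,p)\equiv0$. By Lemma~1 it is enough to show that the set $Z$ of non-isolated points of $\cP(p)$ is empty. This set is closed in $\cP(p)$ and translation invariant. If it is nonempty, Lemma~2 shows that $\max_n(|v_n|^2+|v_{n+1}|^2)$ attains its supremum over $Z$ at some $v$, and we may take the maximizing $n$ to be $0$. The reduced function at $v$ has a non-isolated zero, so it vanishes identically. By Lemma~1 the corresponding curve $U(\zeta,p)$ lies in $Z$ for small $\zeta$. Then $|U_0|^2+|U_1|^2$ has an interior maximum, and so $U_0$ and $U_1$ are constant in $\zeta$. By Eq.~(\ref{st}) all $U_n$ are constant, which contradicts the definition of $\zeta$.

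Thus $\Phi(\cdot,p)$ has a zero of finite order, at least two, at $\zeta=0$. By Hurwitz's theorem $\Phi(\cdot,p_k)$ has at least two zeros, counted with multiplicity, which tend to $0$. By Lemma~1 they give elements of $\cP(p_k)$. If these are nondegenerate, the zeros are simple and hence distinct. This proves the lemma.

\subsection{The anticontinuum limit}

Call $p$ \emph{regular} if $\cP(p)$ consists of the translates of two real nondegenerate solutions with the symmetries and Morse indices of Theorem~1. We obtain a regular point by the usual anticontinuum argument~\cite{MA,PKF}. Take $\mu=0$ and $\Omega=g=1/\epsilon$ with $\epsilon$ small. The equation is
\begin{equation}
u_n-u_n^3=\epsilon(u_{n+1}+u_{n-1}).
\end{equation}
Every complex solution has $\sup|u_n|^2\le1+2\epsilon$. So $u_n=s_n+O(\epsilon)$ uniformly, with a finitely supported code $s_n\in\{0,\pm1\}$. If $u$ and $v$ have the same code, then $u-v$ lies in the kernel of
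\[
\epsilon J\big[f[u_n,v_n]\big]={\rm diag}(1-3s_n^2)+O(\epsilon),
\]
which is invertible. Hence a code determines its solution, and the choice $v=\bar u$ shows that every solution is real. The choice $v=u$ shows that it is nondegenerate, with Morse index equal to the number of nonzero $s_n$.

The code of a single-humped solution is one block of $m$ ones. In the block,
\[
u_n^2=1-\epsilon(s_{n-1}+s_{n+1})+O(\epsilon^2).
\]
If $m\ge3$, the two ends of the block are higher than its interior, so that there are two humps. For $m=1$ and $m=2$ the solution exists by the implicit function theorem. It is symmetric by uniqueness, and it is positive and single-humped by (J3). This point is therefore regular.

\subsection{The exact count}

The regular points form an open set. Indeed, near a regular point the two solutions continue analytically, with unchanged Morse indices. They stay real and symmetric by local uniqueness, and they stay in $\cP$ by Lemma~1. Any sequence of further elements would, by Lemma~2, converge after translation to one of the two solutions, against local uniqueness.

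The regular points also form a closed set. Let the $p_k$ be regular. By Lemma~2 we may assume that $\uon(p_k)$ and $\uin(p_k)$ converge to elements $\uon$ and $\uin$ of $\cP(p)$, which are real and have the same symmetries. Take any $u\in\cP(p)$, and $u^k\to u$ as in Lemma~3. Each $u^k$ is determined by its center of symmetry, which lies in $\frac12\mathbb Z$. These centers are bounded, because $u^k$ peaks at its center and converges in $\ell^2$ to $u\ne0$. Along a subsequence the center is constant, and so $u$ is a translate of $\uon$ or $\uin$.

If $u$ were degenerate, Lemma~3 would give two such sequences with different centers. Then $u$ would be symmetric about two different points and hence periodic, which is impossible in $\ell^2$. So both solutions are nondegenerate, and they inherit their Morse indices from $p_k$. Thus $p$ is regular.

Since $\Pi$ is connected, every point of $\Pi$ is regular. Theorem~1 is proved.

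We note two consequences. First, by (R1), $\uon$ is the only positive solution of Morse index one, up to translation. For the cubic DNLS equation on $\mathbb Z$, this gives the uniqueness of the fixed-frequency minimizers of Ref.~\cite{SRK} and proves the nondegeneracy assumed there. Second, the two states are homoclinic orbits of the area-preserving map $(x,y)\mapsto(y,f(y)-x)$. A vector tangent to both the stable and the unstable manifold would generate an element of $\ker L$. So both orbits are transverse for all $p\in\Pi$. No smallness of $\nu$ or of $\Omega-2$, as in Refs.~\cite{DR,MSS,BGM}, is needed.

\section{Energy and stability: results and discussion}

Let $I(N)$ be the infimum of $\cH$ over all complex sequences with $\cN=N$. A sequence attaining it is called a ground state.
\medskip

\noindent\textbf{Theorem 2.} \emph{Let $\nu>0$, $\mu\ge0$ and $\lambda=1$.}

\emph{(i) For every $N>0$ ground states exist, and each of them equals $\uon$ at some frequency, up to a phase and a translation. Only finitely many frequencies occur for each $N$, and only one for almost every $N$.}

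\emph{(ii) Every ground state $u$ is orbitally stable: a solution of Eq.~(\ref{dyn}) which starts sufficiently near $u$ in $\ell^2$ stays near the circle $\{e^{i\alpha}u\}$ for all time.}

\emph{(iii) At every frequency, $\cH(\uin)>I(\cN(\uin))$, and $\uin$ is linearly unstable.}
\medskip

The substitution $\phi_n\to(-1)^n\bar\phi_n$ changes the signs of $\nu$ and $\cH$. So the theorem also describes staggered states with $\nu<0$, with maxima of the energy in place of minima.

\subsection{Ground states and the Peierls-Nabarro barrier}

Appendix C shows that every sequence with $\cN\to N$ and $\cH\to I(N)$ has a subsequence which converges in $\ell^2$ after translation. Let $\phi$ be a ground state. Since $\cH(|\phi|)\le\cH(\phi)$, the sequence $u=|\phi|$ is also one. It solves Eq.~(\ref{st}), with $\Omega$ as the Lagrange multiplier. A nonnegative solution is positive, and then $\cH(\phi)=\cH(u)$ forces $\phi$ to have a constant phase.

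On real sequences the Hessian of $\cH+\Omega\cN$ is $2L$. It is nonnegative on the tangent hyperplane of the constraint, so $\ind L\le1$. By (R1) and Theorem~1, $u$ is a translate of $\uon$. In particular $\uin$ is never a ground state. This is the strict inequality in (iii), and it says that the PN barrier at fixed norm is positive.

The frequencies of the ground states of norm $N$ form a compact subset of $(2,\infty)$. The function $\Omega\mapsto\cN(\uon)$ is analytic. It is not constant, because $h(\uon_0)\le2$ gives $(g+2\mu)(\uon_0)^2\ge\Omega-2$. So these frequencies are finite in number. Further, the curve $s\mapsto(\cN(su),\cH(su))$ touches the graph of $I$ from above at $s=1$, with slope $-\Omega$. Hence $\Omega=-I'(N)$ wherever the monotone function $I$ is differentiable. This proves (i).

By the argument of Cazenave and Lions~\cite{CL}, the compactness just quoted and the conservation of $\cH$ and $\cN$ make the set of ground states of norm $N$ stable. By (i) this set consists of the translates of finitely many circles, and their mutual distances are bounded below. A continuous trajectory which stays close to the set cannot pass from one circle to another. This proves (ii).

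Reference~\cite{Kun} compares the two states, for $\mu=1$, at equal values of the quadratic quantity $\cH_0=\cH-2\nu\cN$. The conclusion is the same. The minimum $I(N)-2\nu N$ of $\cH_0$ tends to $0$ with $N$, and it is continuous, as one sees by rescaling a minimizer. At $N=\cN(\uin)$ it lies below $\cH_0(\uin)<0$. So some on-site ground state has the same $\cH_0$ as $\uin$ and a smaller norm, and therefore a lower energy.

\subsection{Instability of the inter-site state}

Put $\phi_n=(\uin_n+v_n+iw_n)e^{i\Omega t}$ with $v,w$ real. To first order,
\begin{equation}
\dot v=WL_-w,\qquad \dot w=-WLv,\qquad L_-=J[h(\uin)],\qquad W={\rm diag}\big(1+\mu(\uin_n)^2\big).
\end{equation}
All three operators commute with the reflection $n\to1-n$. The operator $L_-$ is nonnegative, and its kernel is spanned by the symmetric sequence $\uin$. So $B=WL_-W$ is positive definite on antisymmetric sequences.

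By Theorem~1, $L$ has two negative eigenvalues. By (J1) the first eigenvector has no sign change and the second has one, so the first is symmetric and the second antisymmetric. On antisymmetric sequences $B^{1/2}LB^{1/2}$ therefore has exactly one negative eigenvalue, $-\Gamma^2$. Since $\ddot v=-BLv$, there is a mode which grows like $e^{\Gamma t}$. This completes the proof of Theorem~2.

\subsection{Staggered states with positive $\nu$}

Take $\mu=1$, $\lambda=-1$ and $\gamma=2\nu>0$, so that $g=-\gamma$. The stationary equation becomes
\begin{equation}\label{sat}
u_{n+1}+u_{n-1}-\gamma u_n=\frac{\kappa u_n}{1+u_n^2},
\end{equation}
and $\cH=\cH_0+\gamma\cN$ with $\cH_0=2\sum u_nu_{n+1}-\gamma\sum u_n^2$. This is also the stationary equation of the saturable lattice, whose barrier is known from numerical and asymptotic work to change sign~\cite{HMSK,AKLP}. We prove that the ordering of Ref.~\cite{Kun}, with the P like mode below the ST like mode, does not hold at all amplitudes.
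\medskip

\noindent\textbf{Proposition.} \emph{Let $1/2<\nu<1/\sqrt2$. For every sufficiently large $\cH_0$ there are single-humped modes of both kinds. One ST like mode lies below all single-humped P like modes with the same $\cH_0$, by at least $2\nu\ln\cH_0-O(1)$ in energy.}
\medskip

Put $\kappa=\epsilon^{-2}$, $u_0=X/\epsilon$, $u_{\pm1}=Y/\epsilon$ and $u_{\pm n}=\epsilon V_n$ for $n\ge2$. After rescaling, Eq.~(\ref{sat}) is smooth at $\epsilon=0$, where it reads
\[
2Y-\gamma X=1/X,\qquad X-\gamma Y=1/Y,\qquad V_2=Y,\qquad V_n=0\quad(n\ge3).
\]
The ratio $\rho=X/Y$ solves $\gamma\rho^2-\rho-\gamma=0$. Its positive root exceeds $\gamma>1$, because $\gamma^2<2$, and $Y^{-2}=\rho-\gamma$. The Jacobian of the first two equations is $-2\gamma(X^{-2}+Y^{-2})\ne0$. The implicit function theorem and (J3) give a single-humped ST like mode for small $\epsilon$. Multiplying Eq.~(\ref{sat}) by $u_n$ and summing gives $\cH_0\sim3\kappa$. So all large values of $\cH_0$ occur, and $\cN=3\ln\cH_0+O(1)$.

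The same construction with four large sites gives a P like mode. The first equation is then $Y-(\gamma-1)X=1/X$, we have $\rho^2=\gamma/(\gamma-1)>\gamma^2$, and the Jacobian is $-2\gamma X^{-2}-2(\gamma-1)Y^{-2}$.

Now let $u$ be any single-humped P like mode, $u_{1-n}=u_n$. The two central sites contribute $-2(\gamma-1)u_1^2+4u_1u_2\le2u_2^2/(\gamma-1)$ to $\cH_0$. Hence $\cH_0\le c\sum_{n\ge2}u_n^2$, with $c$ depending only on $\gamma$. For $n\ge2$ we have $4\ln(1+u_n^2)\le\cN$. Since $s/\ln(1+s)$ increases with $s$,
\[
\sum_{n\ge2}u_n^2\le\frac{4e^{\cN/4}}{\cN}\sum_{n\ge2}\ln(1+u_n^2)\le2e^{\cN/4}.
\]
Thus $\cN\ge4\ln\cH_0-O(1)$, and the proposition follows.

\section{Summary}

For $\nu\lambda>0$ the single-humped SLS of the IN-DNLS equation have been classified exactly. At each admissible frequency there is one on-site state and one inter-site state, and there is no asymmetric one. Neither branch folds or bifurcates as the frequency or the nonlinearities vary. For $\nu>0$ the ground states are on-site peaked and orbitally stable, the PN barrier is positive, and the inter-site state is unstable. The variational picture of unstaggered states in Ref.~\cite{Kun} is thus true for the full equation, from arbitrarily weak nonintegrability up to the cubic DNLS lattice. Its energy ordering of staggered states fails at large amplitude for $1/2<\nu<1/\sqrt2$.

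Some questions remain. The method gives the sign of the barrier but not its size. We have not proved that $\cN$ increases along the whole on-site branch, which would make every on-site state the unique ground state of its norm. A complete count for $\nu\lambda<0$ is also open.

\appendix
\section{Morse index of positive solutions}

We use two consequences of Eq.~(\ref{dd}), valid for $x,y>0$:
\begin{gather}
f[x,y]\ge0\ \Longrightarrow\ \mu xy<1,\label{A1}\\
f'(x)-f[x,y]=\frac{\kappa(y-x)(y+2x-\mu x^2y)}{(1+\mu x^2)^2(1+\mu y^2)}.\label{A2}
\end{gather}
If $\mu x^2<1$, the expression (\ref{A2}) has the sign of $y-x$.

\emph{Proof of (R1).} By Eq.~(\ref{AC}), $(Lu)_n=(f'(u_n)-h(u_n))u_n<0$, and so $\ind L\ge1$.

If $u$ is not single-humped, it has a local minimum $c=u_j$ with larger values somewhere on each side. There $f(c)\ge2c$. Let $\psi^+$ and $\psi^-$ be the restrictions of $\max(u_n-c,0)$ to $n>j$ and to $n<j$. Consider a site where $\psi^\pm_n>0$. If $f'(u_n)<0$, then clearly $(L\psi^\pm)_n<0$. If $f'(u_n)\ge0$, then $\mu u_n^2<1$ by Eq.~(\ref{A1}), and
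\[
(L\psi^\pm)_n\le f'(u_n)(u_n-c)-f(u_n)+2c\le\big(f'(u_n)-f[u_n,c]\big)(u_n-c)<0 .
\]
So $\langle L\psi^\pm,\psi^\pm\rangle<0$. The site $j$ separates the two supports, so $\langle L\psi^+,\psi^-\rangle=0$. Hence $\ind L\ge2$.

\emph{Proof of (R2).} Translate and reflect $u$ so that $y=u_0$ is its maximum and $x=u_{-1}\le u_1$. Then $d_n>0$ for $n\le-1$, $d_n<0$ for $n\ge1$, and $-d_{-1}\le d_0\le0$. For real $\psi$ with $\psi_1=0$ we use
\[
2\psi_n\psi_{n+1}\le t_n\psi_n^2+t_n^{-1}\psi_{n+1}^2,
\]
with $t_n=d_{n+1}/d_n$ for $n\le-2$ and $t_n=d_n/d_{n-1}$ for $n\ge2$. The equation for $d$ in (\ref{three}) then gives
\begin{equation}\label{A3}
\langle L\psi,\psi\rangle\ge\sum_{|n|\ge2}c_n\psi_n^2+(D-1)\psi_{-1}^2-2\psi_{-1}\psi_0+f'(y)\psi_0^2 .
\end{equation}
Here $D=f'(x)-f[x,y]$ and $c_n=f'(u_n)-f[u_n,u_{n'}]$, where $n'$ is the neighbor of $n$ nearer to $0$. The same equation shows that $f[u_n,u_{n'}]>0$ for $|n|\ge2$. Since $u_n<u_{n'}$, Eqs.~(\ref{A1}) and (\ref{A2}) give $c_n>0$.

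It suffices to show that the form in $(\psi_{-1},\psi_0)$ in Eq.~(\ref{A3}) takes a positive value. For then $L$ is positive on a subspace of codimension two. If the form takes no positive value, then
\begin{equation}\label{A4}
D<1,\qquad f'(y)<0,\qquad (1-D)\,|f'(y)|\ge1 .
\end{equation}
We show that this is impossible.

The sequence $\eta_n=u_n^2-u_{n-1}u_{n+1}$ tends to zero at $-\infty$, and for $n\le0$
\[
\eta_n-\eta_{n-1}=u_nu_{n-1}\big(h(u_{n-1})-h(u_n)\big)>0 .
\]
So $\eta_{-1}>0$, that is, $u_{-2}<x^2/y$. With $r=y/x>1$ we obtain $h(x)<r+1/r$, while $h(y)\ge2/r$. Put
\[
\sigma=\frac{1+\mu y^2}{1+\mu x^2}\ge1,\qquad K=\frac{\kappa y^2}{(1+\mu y^2)^2}.
\]
Direct substitution gives
\begin{equation}\label{A5}
-f'(y)=2K-h(y),\qquad h(x)-h(y)=K\sigma(1-r^{-2}),\qquad \frac DK=\frac{\sigma(r^2+r-2\sigma)}{r^2}.
\end{equation}
The second identity gives $K\sigma<r$. Also $\sigma h(y)<h(x)$, because $\Omega-gy^2<\Omega-gx^2$. Hence $\sigma<(r^2+1)/2$, and $D>0$.

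Equation~(\ref{A4}) now requires $|f'(y)|>1$, so $2K>1+2/r$. Together with $K\sigma<r$ this gives
\[
1\le\sigma<\frac{2r^2}{r+2},\qquad\text{and in particular}\quad r>\frac54 .
\]
The ratio $D/K$ in Eq.~(\ref{A5}) is concave in $\sigma$. At the two ends of this interval it exceeds $1/2$ by
\[
\frac{r^2+2r-4}{2r^2}\qquad\text{and}\qquad\frac{r^2(4r-5)+4(r-1)}{2(r+2)^2},
\]
and both are positive for $r>5/4$. So $D>K/2$, and $(1-D)|f'(y)|<(1-K/2)\,2K\le1$. This contradicts Eq.~(\ref{A4}) and proves (R2).

\section{Purely imaginary solutions}

We prove (R3). For $u=ib$ the equation is
\begin{equation}\label{B1}
b_{n+1}+b_{n-1}=C_nb_n,\qquad C_n=\frac{\Omega+gb_n^2}{1-\mu b_n^2}.
\end{equation}
Call a site large if $\mu b_n^2>1$. At a large site $C_n<0$, and elsewhere $C_n\ge\Omega>2$. The maximum of $|b|$ must occur at a large site. So $\mu>0$, and by rescaling $b$ and $g$ we may take $\mu=1$.

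A large site has a neighbor of the opposite sign. As $b$ changes sign only once, we may arrange that $b_n>0$ for $n\le0$ and $b_n<0$ for $n\ge1$. Only the sites $0$ and $1$ can then be large, and by (J3), $|b_n|$ decreases strictly away from them. Both are in fact large. For example, $C_0>2$ would give $b_{-1}=C_0b_0-b_1>b_0$.

As a test sequence we take the translation mode of the AL lattice,
\[
\xi_n=(1-b_n^2)(b_{n+1}-b_{n-1}).
\]
Equation~(\ref{B1}) gives $\xi_{n\pm1}=\pm[\Omega b_{n\pm1}+gb_{n\pm1}^3-2b_n(1-b_{n\pm1}^2)]$. Since $A(ib_n)=f'(ib_n)$, we also have
\[
(1-b_n^2)A(ib_n)=\Omega+3gb_n^2+2b_n(b_{n+1}+b_{n-1}).
\]
In $J[A(u)]\xi$ all terms without $g$ cancel. We obtain $\langle J[A(u)]\xi,\xi\rangle=-g\sum_nT_n$, where
\begin{equation}
T_n=(1-b_n^2)(b_{n+1}-b_{n-1})^2\,(b_{n+1}^2+b_{n+1}b_{n-1}+b_{n-1}^2-3b_n^2).
\end{equation}
For $n\ne0,1$ the last factor is at least $\frac34(b_{n+1}+b_{n-1})^2-3b_n^2>0$, and so $T_n>0$.

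Put $y=b_0>1$ and $z=-b_1>1$. By the symmetry $b_n\to-b_{1-n}$ we may assume $y\ge z$. With $x=b_{-1}$ and $x'=-b_2$, both in $(0,1)$,
\begin{align*}
T_0&=(y^2-1)(z+x)^2\big(3y^2-z^2+x(z-x)\big)>(y^2-1)z^2(3y^2-z^2)>0,\\
T_1&=(z^2-1)(y+x')^2\big(3z^2-y^2+x'(y-x')\big).
\end{align*}
If $y^2\le3z^2$, then $T_1>0$. Otherwise $y>\sqrt3$, so that $(y+x')^2<3y^2$, and
\[
-T_1<3(z^2-1)y^2(y^2-3z^2)\le(y^2-1)z^2(3y^2-9z^2)<T_0 .
\]
In both cases $\sum_nT_n>0$. As $g>0$, this proves (R3).

\section{Compactness of minimizing sequences}

This is the standard concentration argument~\cite{CL,Wei}, adapted to the norm $\cN$. We have
\begin{equation}\label{C1}
\cH+2\cN=\sum_n|\phi_{n+1}-\phi_n|^2-(g+2\mu)\sum_n\int_0^{|\phi_n|^2}\frac{t\,dt}{1+\mu t}.
\end{equation}
Take a multiple of $e^{-\beta|n|}$ with norm $N$ and let $\beta\to0$. The first sum is of order $\beta^2$ and the second of order $\beta$. Hence $I(N)<-2N$.

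Put $j=-I(N)/N>0$. We claim that
\begin{equation}\label{C2}
-\cH(\psi)<j\,\cN(\psi)\qquad\text{if }0<\cN(\psi)<N .
\end{equation}
This is trivial if $\cH(\psi)\ge0$. Otherwise $-\cH(s\psi)/\cN(s\psi)$ increases strictly with $s>0$. For $\mu=0$ this is evident. For $\mu>0$ we have $-\cH=Q-(g/\mu)\cN$, where $Q$ is quadratic and $Q(\psi)>0$, and $s^2/\cN(s\psi)$ increases strictly. Choosing $s>1$ with $\cN(s\psi)=N$ gives Eq.~(\ref{C2}). It follows also that $I$ is decreasing.

Now let $\cN(\phi^k)\to N$ and $\cH(\phi^k)\to I(N)$. The sequence is bounded in $\ell^2$. By Eq.~(\ref{C1}),
\[
\cH+2\cN\ge-(g+2\mu)\,\cN\,\sup_n|\phi_n|^2,
\]
so $\sup_n|\phi^k_n|$ stays away from zero. After translation a subsequence converges pointwise to some $\phi\ne0$. Separating a large finite interval from its complement gives
\[
F(\phi^k)=F(\phi)+F(\phi^k-\phi)+o(1)\qquad\text{for }F=\cN,\ \cH .
\]
If $\cN(\phi)<N$, Eq.~(\ref{C2}) applied to $\phi$ and to $\phi^k-\phi$ gives $-I(N)<jN$, which is false. So $\cN(\phi^k-\phi)\to0$, and the convergence holds in $\ell^2$.

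\end{document}
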